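\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Removing post-Newtonian truncation bias at the smallest possible\\
statistical cost in gravitational wave observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inspiral waveform models omit infinitely many post-Newtonian (PN) terms, and the
omission biases the inferred masses and spins. Injection studies have found that
marginalizing over a fixed set of extra coefficients reduces this bias and widens the
posterior. We here determine analytically how to account for all missing orders and how
much widening is unavoidable. We consider quasi-circular inspirals whose unknown phase
terms have the logarithmic structure of PN theory and obey a geometric bound, and we use
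the full nonlinear likelihood. We find that every regular model with a fixed number of
extra parameters remains biased for some signals. We then give a marginalization, carried
to a PN order that grows as the logarithm of the signal-to-noise ratio $\rho$, that
yields intervals with guaranteed coverage for every such signal at every $\rho$. Their
width is $\exp[-(3/4+o(1))(6\gamma\ln\rho)^{2/3}]$ at large $\rho$, where $\gamma$ is an
elliptic integral fixed by the frequency band and the geometric bound. We prove that no
method with guaranteed coverage improves on this law or on its constant. Truncation
therefore sets no floor on the error, but the error cannot be made to fall as any power
of $\rho$.
\end{abstract}
\maketitle

\section{Introduction}

The masses and spins of an inspiraling binary are read mainly from the phase of its
gravitational waves. That phase is known to a finite order in the post-Newtonian (PN)
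expansion, supplemented by a few terms fitted to numerical relativity (NR). The terms
left out displace the recovered parameters by an amount that does not depend on the
signal-to-noise ratio (SNR)~\cite{CV}. For a loud enough event, the quoted interval then
excludes the true value.

Owen et al.~\cite{Owen} showed that truncation beyond 3.5PN order can have this effect at
SNRs within reach of current detectors. They proposed to treat the next PN coefficients
as nuisance parameters. For an injection at SNR 80 that differed from the recovery model
by two terms, marginalizing over those two terms removed the bias and widened the
posterior. They left open how many terms are needed in general. They also suggested that
a logarithmic term can be represented by its non-logarithmic counterpart, and that
unknown PN terms are unlikely to hinder future inference.

Several related methods are now available. Moore, Gair and collaborators had earlier
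marginalized over a Gaussian process trained on accurate waveforms, and they analyzed the
remaining error at linear order~\cite{MG}. Pompili et al.~\cite{Pompili} and Bachhar et
al.~\cite{Bachhar} propagated NR calibration uncertainty through effective-one-body
models. Mezzasoma et al.\ built a prior for 33 fitting coefficients of
\texttt{IMRPhenomD}~\cite{Mezz1} and later applied this approach to tests of general
relativity~\cite{Mezz2}. Read~\cite{Read} and Kumar et al.~\cite{Kumar1,Kumar2} described
waveform error by generic amplitude and phase corrections, in the latter case with
splines. Diagnostics for the presence of bias have also been refined~\cite{TG,Clyne}.

The evidence for these methods comes mainly from recovering selected signals. To our
knowledge, none has been shown to give correct intervals whatever values the missing PN
terms take, and no limit has been derived on how narrow such intervals can be. The closest
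mathematical results concern the extrapolation of analytic functions from noisy data,
where Demanet and Townsend found that the optimal error is a fractional power of the
noise level~\cite{DT}. Those results do not cover the PN series, which contains ever
higher powers of $\ln v$.

In this paper we settle both questions for an inspiral with infinitely many unknown,
geometrically bounded phase coefficients. We find that a fixed number of nuisance
parameters leaves a bias for some signals. We give an explicit number of terms that
suffices, together with an interval whose coverage is guaranteed at every SNR $\rho$. For
the chirp mass, the symmetric mass ratio and the leading spin parameter, its half-width
is
\begin{equation}\label{eq:law}
\delta_{\rm stat}=\exp\left[-\left(\tfrac34+o(1)\right)(6\gamma\ln\rho)^{2/3}\right],
\qquad \rho\to\infty ,
\end{equation}
with $\gamma$ given in Eq.~\eqref{eq:gamma}. No method with guaranteed coverage, Bayesian
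or otherwise, does better. Our statistical tools are borrowed: confidence sets from
mixture likelihood ratios~\cite{Robbins,WRB}, lower bounds from indistinguishable
alternatives~\cite{Donoho,Low}, and posterior contraction from prior mass~\cite{GGV}. The
new mathematical ingredient is a pair of matching stability estimates for
power-logarithmic series.

Section~\ref{sec:model} defines the waveforms, and Sec.~\ref{sec:setup} explains how we
judge a recovery. Section~\ref{sec:limits} derives the bias of fixed models and the limit
on all methods. Section~\ref{sec:marg} presents the marginalization that attains the
limit, and Sec.~\ref{sec:disc} discusses its scope. The two stability estimates are proved
in the appendices. We set $G=c=1$, and $C$ denotes a positive constant, independent of
the SNR, that may change from line to line.

\section{An All-Orders Phase Model to Represent Mismodeling}\label{sec:model}

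We consider the dominant harmonic of a quasi-circular, spin-aligned inspiral in a fixed
band $0<f_{\min}\le f\le f_{\max}$,
\begin{equation}
\tilde h(f)=\rho\,\mathcal A\,A_0(f)\,e^{-i\phi(f)},\qquad
\phi=\phi_{\rm mod}(f,\bm\theta)+\delta\phi(f,\bm\theta,\bm c).
\end{equation}
The amplitude $A_0\propto f^{-7/6}$ has unit norm and $\mathcal A\in[1/2,2]$ is free, so
that $\rho$ is the SNR up to a factor of two. The parameters
$\bm\theta=(M,q,\chi_1,\chi_2,t_c,\varphi_c,\mathcal A)$ range over a compact box $\Theta$
with $M>0$ and $0<q\le1$. The spins may also be held fixed. With $v=(\pi Mf)^{1/3}$ and
$\eta=q/(1+q)^2$, the modeled phase is~\cite{Khan}
\begin{equation}
\phi_{\rm mod}=2\pi ft_c-\varphi_c-\frac\pi4+\frac{3}{128\eta v^5}
\left[1+\varphi_2v^2+\varphi_3v^3+\cdots\right],
\end{equation}
where $\varphi_2=3715/756+55\eta/9$ and $\varphi_3=-16\pi+113\chi_{\rm PN}/3$. Here
$\chi_{\rm PN}$ is the leading spin-orbit combination. The dots stand for any finite
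number of terms $v^n\ln^kv$, $n\ge4$, with coefficients smooth in $\bm\theta$. This covers
the \texttt{IMRPhenomD} inspiral phase and the 4.5PN phase of Ref.~\cite{Blanchet}.

We write the unknown part of the phase as
\begin{equation}\label{eq:rem}
\delta\phi=\frac{3}{128\eta v^5}\sum_{n=N}^\infty\sum_{k=0}^{\lfloor n/6\rfloor+1}
c_{nk}\,e_{nk}(x),\qquad e_{nk}(x)=\frac{e^{nx}x^k}{k!},\qquad x=\ln\frac vR,\qquad
|c_{nk}|\le B .
\end{equation}
The first uncertain order $N\ge8$, the size $B$ and the radius $R$ are given, and $v<R$
throughout the band for all $\bm\theta\in\Theta$. Orders present in both $\phi_{\rm mod}$
and $\delta\phi$ represent fitting error. We call these signals \emph{admissible}. A
signal is \emph{interior} if $\bm\theta$ is in the interior of $\Theta$ and
$\sup|c_{nk}|<B$.

Equation~\eqref{eq:rem} is our assumption about the missing terms. Bounded-coefficient
descriptions of truncation error are familiar in other perturbative theories~\cite{CH},
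and this one is modeled on the test-mass limit. There the leading logarithms of the flux
come from $v^{-(1712/105)v^6}$, so that $\ln^kv$ first appears at order
$v^{6k}$~\cite{Fujita}. Passing to the Fourier phase adds one logarithm at 2.5PN and 4PN
order~\cite{Varma}. The factor $1/k!$ reflects this exponential origin. Indeed, if $g$ and
$\beta=O(v^6)$ are analytic in $|v|<R$, with $|g|\le B$ and $|\beta|\le1$, Cauchy's
estimate bounds the coefficients of $g(v)(v/R)^{\beta(v)}$ by $B$. A recent 500PN
calculation finds that the quadrupole waveform of a test mass in Schwarzschild has a
convergent PN series up to $v\simeq0.57$~\cite{PZ}.

We will use two elementary facts. The first is $\sum_k|e_{nk}(x)|\le e^{n\Re x+|x|}$. The
second is that a change of total mass shifts $x$ by a constant $s$, and
\begin{equation}\label{eq:shift}
\sum_kc_{nk}e_{nk}(x+s)=\sum_kc'_{nk}e_{nk}(x),\qquad
c'_{nk}=e^{ns}\sum_{l\ge0}c_{n,k+l}\frac{s^l}{l!},\qquad |c'_{nk}|\le Be^{ns+|s|}.
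\end{equation}

\section{Recovery Setup and Measures of Error}\label{sec:setup}

The data are $d=h_0+\xi$, where $h_0$ is admissible and $\xi$ is stationary Gaussian
noise. Its spectral density $S_n$ is bounded above and away from zero in the band. The
inner product and the likelihood are
\begin{equation}
(h_1|h_2)=4\Re\int_{f_{\min}}^{f_{\max}}\frac{\tilde h_1^*\tilde h_2}{S_n}\,df,\qquad
\ln\frac{\mathcal L(h)}{\mathcal L(h_0)}=(\xi|h-h_0)-\frac12\|h-h_0\|^2 .
\label{eq:like}
\end{equation}
The total variation distance between shifted Gaussians gives, for any event and any two
signals,
\begin{equation}\label{eq:tv}
|P_h(\text{event})-P_{h'}(\text{event})|\le\|h-h'\|/\sqrt{2\pi}.
\end{equation}

Let $\vartheta$ be one of $\mathcal M=\eta^{3/5}M$, $\eta$ or, when the spins vary,
$\chi_{\rm PN}$. A recovery method is any rule that returns an interval $\mathcal C(d)$
for $\vartheta$. Its statistical error $\delta_{\rm stat}$ is half the length
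$|\mathcal C|$. Its \emph{worst-case coverage} is the infimum, over admissible signals, of
the probability that $\mathcal C$ contains the true value. Systematic error is under
control at level $1-\alpha$ when the worst-case coverage is at least $1-\alpha$.

For the true total mass, the band corresponds to $x\in I=[-a,-b]$, where
$a=\ln(R/v_{\min})$ and $b=\ln(R/v_{\max})$. We define
\begin{equation}\label{eq:gamma}
\frac1\gamma=\int_0^{\pi/2}\frac{dy}{\sqrt{a^2-b^2\sin^2y}},\qquad
E(\Lambda)=\frac34(6\gamma\Lambda)^{2/3}.
\end{equation}

\section{Systematic and Statistical Uncertainties of General Recovery Methods}
\label{sec:limits}

Let us begin with a recovery model $h_{\rm rec}(\bm p)$ that is proportional to $\rho$ and
smooth in a fixed, finite set of parameters $\bm p=(\bm\theta,\bm\lambda)$ with compact
range. The masses and spins enter only through its phase. The nuisance parameters
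$\bm\lambda$ may be extra PN coefficients, calibration coefficients or spline nodes, with
redundant combinations removed.

\begin{result}\label{res:fixed}
Suppose $h_{\rm rec}$ equals an interior signal $h_0$ at exactly one point $\bm p_0$,
which is interior and has a nonsingular Fisher matrix $\Gamma$. Then there are infinitely
many $n$ for which changing $c_{n0}$ by any sufficiently small $t\ne0$ gives the best-fit
$\vartheta$ a nonzero bias independent of $\rho$.
\end{result}

\begin{proof}
The noise-free best fit minimizes $\|h_{\rm rec}-h_t\|/\rho$, which does not depend on
$\rho$. By compactness and uniqueness it tends to $\bm p_0$ as $t\to0$. The implicit
function theorem then gives the formula of Ref.~\cite{CV},
\[
\left.\frac{d\vartheta}{dt}\right|_{t=0}=(y|\partial_th),\qquad
y=\partial_i\vartheta\,(\Gamma^{-1})^{ij}\partial_jh_{\rm rec},\qquad
\partial_th\propto iv^{n-5}h_0 .
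\]
Suppose this vanishes for all large $n$. By the Weierstrass theorem, the corresponding
powers of $v$ span a dense set of continuous functions on the band. Hence $(y|igh_0)=0$
for every continuous real $g$. Now choose a mass or spin parameter $p^k$ with
$\partial_k\vartheta\ne0$. The derivative $\partial_kh_{\rm rec}$ has the form $igh_0$, yet
$(y|\partial_kh_{\rm rec})=\partial_k\vartheta$. This is a contradiction.
\end{proof}

A fixed enlargement of the model therefore only delays the SNR at which bias dominates.
To find what any method can achieve, we ask how well the unknown terms can imitate a known
one. Appendix~\ref{app:A} proves the following.

\begin{lemma}\label{lem:mimic}
Fix an integer $n_1\ge1$. For every large $\Lambda$ there is a real series
\[
W(x)=w_0+\sum_{n>n_1}\ \sum_{0\le k\le(n-n_1)/6}w_{nk}e_{nk}(x)
\]
with $|w_{nk}|\le1$, $\sup_I|W|\le e^{-\Lambda}$ and $w_0=e^{-(1+o(1))E(\Lambda)}$.
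\end{lemma}

\begin{result}\label{res:lower}
Fix an interior signal $h_0$ and $\epsilon>0$. For any recovery method, let
$P_{\rm short}$ be the probability under $h_0$ that
$|\mathcal C|\le e^{-(1+\epsilon)E(\ln\rho)}$. The worst-case coverage of the method is at
most $1-P_{\rm short}+o(1)$ as $\rho\to\infty$.
\end{result}

\begin{proof}
Let $h_0$ have parameters $(\bm\theta_0,\bm c_0)$ and remainder $\delta\phi_0$. Set
$\Lambda=\ln\rho$ and $t_*=e^{-(1+\epsilon/2)E(\Lambda)}$. Choose a smooth path
$\bm\theta_t$, $0\le t\le t_*$, with $\mathcal A$ fixed and
$\vartheta(\bm\theta_t)=\vartheta_0+t$. Defining $x$ with the mass of $h_0$, the function
\[
\Delta_t(x)=e^{5x}\left[\phi_{\rm mod}(f,\bm\theta_t)-\phi_{\rm mod}(f,\bm\theta_0)\right]
\]
is a fixed finite combination of the $e_{nk}$ with coefficients $O(t)$. Let $k_1$ bound
its powers of $x$. Take $W$ from Lemma~\ref{lem:mimic} with $n_1=\max(N,6k_1)$, and give
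the binary $\bm\theta_t$ the remainder
\begin{equation}\label{eq:alt}
\delta\phi_0+e^{-5x}\Delta_t\,(W/w_0-1).
\end{equation}
Its total phase differs from that of $h_0$ by $e^{-5x}\Delta_tW/w_0=O(t/(w_0\rho))$.

We next make this signal admissible. Because
$e_{nk}e_{n'k'}=\binom{k+k'}{k}e_{n+n',k+k'}$, Eq.~\eqref{eq:alt} contains only terms
allowed in Eq.~\eqref{eq:rem}. The coefficients added at order $n$ are
$O(n^{k_1}t/w_0)$. For $n\le n_2=\lceil C\ln\rho\rceil$, we rewrite the series in terms of
the masses of $\bm\theta_t$ using Eq.~\eqref{eq:shift}. The resulting coefficients differ
from $\bm c_0$ by $O(n_2t+n_2^{k_1}t/w_0)$, which tends to zero because
$t_*/w_0=e^{-(\epsilon/2-o(1))E}$. For $n>n_2$ we use the coefficients $\bm c_0$ instead.
This changes the phase by $O(\rho^{-2})$ if $C$ is large enough. We obtain admissible
signals $h_t$ with $\|h_t-h_0\|=O(t_*/w_0+1/\rho)\to0$, uniformly in $t$.

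By Eq.~\eqref{eq:tv}, the coverage averaged over these signals is
\[
\frac1{t_*}\int_0^{t_*}P_{h_t}(\vartheta_0+t\in\mathcal C)\,dt
\le\big\langle\min(1,|\mathcal C|/t_*)\big\rangle_{h_0}+o(1)
\le1-P_{\rm short}+e^{-\epsilon E/2}+o(1).
\]
The worst case is no larger than this average.
\end{proof}

A method with worst-case coverage $1-\alpha$ must therefore return an interval longer than
$e^{-(1+\epsilon)E}$ with probability at least $1-\alpha-o(1)$. Conversely, if the
intervals of a method shrink as a power of $\rho$ at even one interior signal, its
worst-case coverage tends to zero. The coefficients of $h_t$ approach those of $h_0$
uniformly. Both conclusions thus survive any calibration that determines the $c_{nk}$ to a
fixed nonzero tolerance.

\section{Marginalizing over All PN Orders}\label{sec:marg}

We now extend the method of Owen et al.\ so that it attains this limit. Let $z_{\max}<1$ be
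the largest value of $v/R$ over the band and $\Theta$, and let $\eta_{\min}$ be the
smallest value of $\eta$. The procedure has three steps.
\begin{enumerate}
\item[(i)] Add to the model all terms of Eq.~\eqref{eq:rem}, with their logarithms, through
the smallest order $n_*\ge N$ for which
\begin{equation}\label{eq:nstar}
\frac{3\rho B}{64\eta_{\min}R^5}\,\frac{z_{\max}^{\,n_*-5}}{1-z_{\max}}\le\alpha .
\end{equation}
\item[(ii)] Take a prior $\Pi$ that is uniform on $[-B,B]$ for each added coefficient and
has a density bounded away from zero on $\Theta$. Compute the posterior and the evidence
$Z=\int\mathcal L\,d\Pi$.
\item[(iii)] Accept every point $(\bm\theta,\bm c)$ of the enlarged model with
$\mathcal L\ge\alpha Z/2$. Report the smallest interval $\mathcal C$ containing the
accepted values of $\vartheta$.
\end{enumerate}
Step (i) keeps $n_*=\ln\rho/\ln(1/z_{\max})+O(1)$ orders, and hence $O(\ln^2\rho)$
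coefficients. Step (iii) is the mixture likelihood ratio construction of
Refs.~\cite{Robbins,WRB}, with an allowance for the discarded terms. The interval is never
empty, since $\max\mathcal L\ge Z$.

\begin{result}\label{res:cover}
At every SNR, the worst-case coverage of $\mathcal C$ is at least $1-\alpha$.
\end{result}

\begin{proof}
Let $h_*$ be the true signal with the terms $n>n_*$ deleted. It belongs to the enlarged
model and has the true $\vartheta$. In the band, $\sum_k|e_{nk}|\le(v/R)^{n-1}$. Summing
over $n>n_*$ and using $\mathcal A\le2$ shows that $\|h_*-h_0\|$ is at most the left side
of Eq.~\eqref{eq:nstar}, and so at most $\alpha$. If the data contained $h_*$, every ratio
$\mathcal L(h)/\mathcal L(h_*)$ would have mean one, and so would $Z/\mathcal L(h_*)$.
By Markov's inequality, $h_*$ would be rejected with probability at most $\alpha/2$. By
Eq.~\eqref{eq:tv}, the probability under $h_0$ is at most
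$\alpha/2+\alpha/\sqrt{2\pi}<\alpha$.
\end{proof}

To bound the width we need the converse of Lemma~\ref{lem:mimic}, which is proved in
Appendix~\ref{app:B}.

\begin{lemma}\label{lem:stable}
Let $F=\sum_{n\ge0}\sum_{k=0}^{m_n}F_{nk}e_{nk}$ with $|F_{nk}|\le1$, where $m_n=0$ for
$n\le3$ and $m_n\le n/6+C$. If $\sup_I|F|\le e^{-\Lambda}$, then
$|F_{j0}|\le e^{-(1-o(1))E(\Lambda)}$ for $j\le3$. The estimate is uniform in $F$ and over
compact sets of bands with $0<b<a$.
\end{lemma}

\begin{result}\label{res:upper}
Fix an admissible $h_0$ and $\epsilon>0$. With probability tending to one as
$\rho\to\infty$, the whole of $\mathcal C$ lies within $e^{-(1-\epsilon)E(\ln\rho)}$ of
$\vartheta_0$. So does a fraction $1-o(1)$ of the marginalized posterior.
\end{result}

\begin{proof}
We first confine the waveform. The functions $\tilde h/(\rho A_0)$ are analytic and
uniformly bounded in a fixed complex neighborhood of the band. By Bernstein's theorem,
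polynomials in $f$ approximate them at a uniform geometric rate. Orthonormalize
$A_0,iA_0,fA_0,ifA_0,\dots$ to obtain a basis $u_1,u_2,\dots$. Then
$|(h|u_j)|\le C\rho e^{-j/C}$ for all admissible $h$, and the $\xi_j=(\xi|u_j)$ are
independent standard normal variables. Let $D$ be a sufficiently large multiple of
$\ln\rho$. With probability tending to one, $\sum_{j\le D}\xi_j^2\le2D$. The components
$j>D$ contribute at most $2C\rho\sum_{j>D}e^{-j/C}|\xi_j|$ to $(\xi|h-h_0)$, and the mean
of this bound tends to zero. Writing $r=\|h-h_0\|$, we have with probability tending to
one
\begin{equation}\label{eq:noise}
|(\xi|h-h_0)|\le\sqrt{2D}\,r+1\le r^2/4+C\ln\rho\qquad\text{for all admissible }h .
\end{equation}

Points of the enlarged model whose parameters are all within $1/\rho$ of those of $h_*$
have $r\le C$. They have prior mass at least $e^{-C\ln^3\rho}$. Equations~\eqref{eq:like}
and \eqref{eq:noise} therefore give $Z/\mathcal L(h_0)\ge e^{-C\ln^3\rho}$, and then
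\[
\mathcal L(h)/Z\le\exp\left(-r^2/4+C\ln^3\rho\right).
\]
Hence all accepted points, and all but $o(1)$ of the posterior, have
$r\le C\ln^{3/2}\rho$.

We next confine the phase difference $\Delta\phi$ between such a point and $h_0$. Since
$|\mathcal Ae^{-i\Delta\phi}-\mathcal A_0|^2\ge\sin^2(\Delta\phi/2)$, the $L^2$ norm of
$\sin(\Delta\phi/2)$ over the band is at most $Cr/\rho$. This function is within $1/\rho$
of a polynomial of degree $D=O(\ln\rho)$, again by Bernstein's theorem. The maximum of such
a polynomial is at most $CD$ times its $L^2$ norm. By continuity there is a single,
bounded integer $l$ with
\[
|\Delta\phi-2\pi l|\le C\rho^{-1}\ln^{5/2}\rho\qquad\text{throughout the band}.
\]

Define $x$ with the larger of the two total masses. By Eq.~\eqref{eq:shift} with $s\le0$,
the function $F=e^{5x}(\Delta\phi-2\pi l)/C$ meets the conditions of
Lemma~\ref{lem:stable} with $\Lambda=(1-o(1))\ln\rho$. The time and phase offsets enter
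only at $n=8$ and $n=5$. The lemma bounds the differences between the two signals in
\[
\mathcal M^{-5/3},\qquad \mathcal M^{-1}\eta^{-2/5}\varphi_2(\eta),\qquad
\mathcal M^{-2/3}\eta^{-3/5}\varphi_3(\chi_{\rm PN}),
\]
which are proportional to the coefficients of $f^{-5/3}$, $f^{-1}$ and $f^{-2/3}$. The
derivative of $\eta^{-2/5}\varphi_2$ is strictly negative for $\eta\le1/4$. Thus
$\mathcal M$, $\eta$ and $\chi_{\rm PN}$ are Lipschitz functions of these three
quantities. In particular, the two total masses converge to each other, so the value of
$\gamma$ in the lemma tends to that of $h_0$. This gives
$|\vartheta-\vartheta_0|\le e^{-(1-o(1))E(\ln\rho)}$.
\end{proof}

Results~\ref{res:lower}--\ref{res:upper} establish Eq.~\eqref{eq:law} and its optimality
at every interior signal. The upper bound holds with probability tending to one, and the
lower bound with probability at least $1-\alpha-o(1)$. Since $q<1$ at an interior signal,
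the same proofs apply to $q$ and to the component masses.

Let us finally ask whether the logarithms could be left out of step (i). Suppose their
power is capped at a fixed value, and consider an interior signal with $\bm c_0=0$. The
proof of Result~\ref{res:upper} then leads to a function $F$ with all $m_n$ at most some
fixed $k_1$. For an integer $n\ne0$ and a polynomial $P$, averaging $e^{nx}P(x)$ over
$x+iy$, $0\le y\le2\pi$, lowers the degree of $P$ and annihilates a constant $P$. Applying
this average $k_1+1$ times to $e^{-jx}F$ leaves exactly $F_{j0}$. Only values of $F$ on a
fixed vertical segment in the left half-plane are used, and there
$|F|\le e^{-\Lambda/C}$ by Eq.~\eqref{eq:two}. Both $\mathcal C$ and the usual credible
intervals now shrink as a power of $\rho$. By Result~\ref{res:lower}, their worst-case
coverage tends to zero. The number of logarithms must therefore grow with the SNR, as the
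number of orders does.

\section{Discussion}\label{sec:disc}

We have extended marginalization over unknown PN terms to a procedure with guaranteed
coverage against infinitely many missing orders. Equation~\eqref{eq:nstar} gives a
sufficient number of terms, and Eq.~\eqref{eq:law} gives the resulting statistical error.
No method with the same guarantee has a smaller error at leading order in the exponent.
The expectation of Ref.~\cite{Owen} that unknown terms need not hinder inference holds in
the sense that the error tends to zero. The familiar $1/\rho$ scaling, however, is lost.

The leading law does not depend on $N$, on $B$ or on the shape of the noise curve within
the band. Computing finitely many more PN orders can help greatly at a given SNR, but it
changes only the $o(1)$ term. Lowering $f_{\min}$ improves the leading term, since
$\gamma\simeq(2/\pi)\ln(R/v_{\min})$ for a wide band. As an example, take
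$M=20M_\odot$ and $Mf_{\max}=0.018$ as in Ref.~\cite{Owen}, with $f_{\min}=20$~Hz and
$R=0.57$. Then $a\simeq1.13$, $b\simeq0.40$, $\gamma\simeq0.70$ and
$E\simeq1.95(\ln\rho)^{2/3}$. For a narrow mass prior, each tenfold increase in SNR adds
about three PN orders to step (i).

These conclusions have limits. The coverage guarantee is exact at finite SNR, but the
interval is conservative, and the guarantee does not extend to ordinary credible
intervals. The optimality statement is asymptotic. We have not evaluated the $o(1)$ term
or performed injections, so Eq.~\eqref{eq:law} is not a forecast for present events. The
bound in Eq.~\eqref{eq:rem} has not been proved for comparable masses. If the true
uncertainty is larger, Result~\ref{res:lower} remains valid, but the procedure must be
enlarged to keep its coverage. Finally, we used the inspiral with its leading-order
amplitude. Accurately known amplitude corrections, higher harmonics or a merger and
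ringdown would add information that the lower bound does not include.

Two extensions suggest themselves. The proof of Result~\ref{res:cover} needs only a
normalized prior and an enlarged model that comes within a distance $\alpha$ of the true
signal. It can therefore be combined with full waveforms and calibrated
priors~\cite{Pompili,Mezz1} whenever such an error bound is available. It would also be
useful to measure the width of $\mathcal C$ in an injection campaign, in order to find the
SNR at which the asymptotic law sets in.

\appendix

\section{Imitating a Known Term with Unknown Ones}\label{app:A}

Both appendices use the harmonic measure of $I$ in the left half-plane,
\begin{equation}
\omega(z)=\gamma\Re\int_{-\infty}^z\frac{dy}{\sqrt{(y^2-a^2)(y^2-b^2)}},
\end{equation}
where the root behaves as $y^2$ at infinity. This function is positive and harmonic off
$I$, vanishes on the imaginary axis, and is constant on $I$. The substitution
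$y=-a/\sin y'$ and Eq.~\eqref{eq:gamma} show that the constant is one. From the integral,
\begin{equation}\label{eq:omega}
\omega(z)=\gamma\Re(-1/z)+O(|z|^{-3}),\qquad \omega(-t)\ge\gamma/t\quad(t\ge a),\qquad
1-\omega(z)\le C\operatorname{dist}(z,I)^{1/2}.
\end{equation}
We set $\kappa=2\sqrt{\gamma\Lambda}$ and note that
\begin{equation}\label{eq:K}
\tfrac49K^{3/2}=(1+o(1))\kappa\quad\Longrightarrow\quad
K=O(\Lambda^{1/3}),\qquad\tfrac13K^2=(1+o(1))E(\Lambda).
\end{equation}
We also write $L=\sqrt\Lambda\ln\Lambda$, which is $o(E)$.

\emph{Duality.} To prove Lemma~\ref{lem:mimic}, consider the functions
$\sum w_{nk}e_{nk}+g$ on $I$. The indices are those of the lemma, $|w_{nk}|\le1$, and $g$ is
continuous with $|g|\le e^{-\Lambda}$. These functions form a convex, symmetric set. It is
closed in the maximum norm because the series form a compact set. We must show that it
contains a constant $w_0$ of the stated size. For a real measure $\mu$ on $I$, let
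$G(s)=\int e^{sx}d\mu(x)$. By the Hahn--Banach theorem it suffices to prove that
\begin{equation}\label{eq:dual}
e^{-\Lambda}\|\mu\|+\sum_{n>n_1}\sum_{k\le(n-n_1)/6}\frac{|G^{(k)}(n)|}{k!}\le1
\quad\Longrightarrow\quad|G(0)|\le e^{(1+o(1))E},
\end{equation}
uniformly in $\mu$. The hypothesis implies $|G(s)|\le e^{\Lambda-b\Re s}$ for
$\Re s\ge0$.

\emph{Step 1: the positive axis.} Put $J=\lceil\sqrt\Lambda\rceil$ and $K_1=n_1+8J$. For
an integer $n_0\ge K_1$, let $P(z)=\prod_{|n-n_0|\le J}(z-n)$. On $|s-n_0|=1/2$, the
residue theorem gives
\[
G(s)=\frac1{2\pi i}\Bigg[\oint_{|z-n_0|=3J+2}-\sum_{|n-n_0|\le J}\oint_{|z-n|=1/4}\Bigg]
\left(\frac{P(s)}{P(z)}\right)^{J}\frac{G(z)\,dz}{z-s}.
\]
On the large circle, each factor of $P(s)/P(z)$ has modulus below $1/2$. That circle
contributes at most $2e^\Lambda2^{-J(2J+1)}\le2$. On each small circle we may replace $G$
by its Taylor polynomial of degree $J-1$, which is bounded by one by
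Eq.~\eqref{eq:dual}. We have $|P(s)|\le(J+1)!^2$. We also have
$|P(z)|\ge J!^2/[4(J+1)^2]$, because $\prod_{j=1}^m(j-\frac14)\ge m!/(m+1)$ and
$m!(2J-m)!\ge J!^2$. Each small circle thus contributes at most $[4(J+1)^4]^J$. The
maximum principle in the discs $|s-n_0|\le1/2$ now gives $|G(s)|\le e^{CL}$ for all real
$s\ge K_1$.

\emph{Step 2: a large circle.} Define $T(z)=\int e^{K_1x}(z-x)^{-1}d\mu(x)$. On the
imaginary axis, $T(z)=\int_0^\infty G(K_1+t)e^{-tz}dt$. Using Step 1 for $t\le\Lambda/b$ and
the exponential bound on $G$ beyond that, we find $|T|\le e^{CL}$ there. At distance
$\Lambda^{-2}$ from $I$ we have $|T|\le\Lambda^2e^\Lambda$, and $T$ vanishes at infinity.
The maximum principle and Eq.~\eqref{eq:omega} give $\ln|T|\le\Lambda\omega+CL$ in the left
half-plane outside that neighborhood of $I$.

Let $S$ be a half-integer nearest to $\Lambda^{2/3}$. For $|s|=S$, write
$K_1-s=\tau e^{i\beta_1}$ with $\tau>0$ and $|\beta_1|\le\pi$. We evaluate
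\[
G(s)=\frac1{2\pi i}\oint e^{(s-K_1)z}\,T(z)\,dz
\]
around the left half-disc of radius $r=\sqrt{\gamma\Lambda/\tau}$, which is of order
$\Lambda^{1/6}$. On its arc $z=-re^{i\beta_2}$, $|\beta_2|\le\pi/2$, the logarithm of the
modulus of the integrand is at most
\[
\sqrt{\gamma\Lambda\tau}\,[\cos(\beta_1+\beta_2)+\cos\beta_2]+C\Lambda r^{-3}+CL
\le\kappa\sqrt\tau\cos(\beta_1/2)+CL .
\]
On the diameter, $\omega=0$ and $\Re[(s-K_1)z]$ is largest at an endpoint, so the same
bound holds. The main term equals $\kappa\Re\sqrt{K_1-s}$. Since
$\partial_t\Re\sqrt{t-s}=\Re\sqrt{t-s}/(2|t-s|)$ for real $t$, we obtain
\begin{equation}\label{eq:circle}
\ln|G(s)|\le\kappa_1\Re\sqrt{-s}+CL\quad(|s|=S),\qquad
\kappa_1=\kappa e^{K_1/S}=(1+o(1))\kappa .
\end{equation}

\emph{Step 3: a comparison function.} We build an entire function with this growth whose
zeros are integers, with multiplicities small enough for Eq.~\eqref{eq:dual} to apply.
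Their density saturates the constraint up to an order $K$, as in the constrained
equilibrium problems of Rakhmanov~\cite{Rakh}. Define $K$ by $\frac49K^{3/2}=\kappa_1$, and
let
\[
\nu(t)=\frac2{3\pi}\int_0^K\sqrt{y\,(t-y)_+}\,dy,\qquad
u(s)=\frac23\int_0^K\sqrt y\,\Re\sqrt{y-s}\,dy .
\]
Then $\nu'(t)=t/6$ for $0\le t\le K$, and $\nu'$ decreases for $t>K$. Also
\begin{equation}\label{eq:u}
u(0)=K^2/3,\qquad u(s)\ge\kappa_1\Re\sqrt{-s}\ge0,\qquad
\int\ln|1-s/t|\,d\nu(t)=u(s)-u(0).
\end{equation}
The last identity follows from
$\int_0^\infty\ln|(t^2+y-s)/(t^2+y)|\,dt=\pi(\Re\sqrt{y-s}-\sqrt y)$.

Let $\hat\nu(t)=\lfloor\nu(\lfloor t\rfloor-n_1)\rfloor$, and let $d_n$ be its jump at $n$.
Then $0\le\nu-\hat\nu\le CK$. The jumps vanish for $n\le n_1$, and otherwise
$d_n-1\le\min(n-n_1,K)/6$. The product $Q(s)=\prod_n(1-s/n)^{d_n}$ converges because
$\nu(t)=O(\sqrt t)$ at large $t$. For $|\Im s|\ge1$ and $|s|\le S+1$, integration by parts
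gives
\[
\ln|Q(s)|-u(s)+u(0)=\int_0^\infty(\nu-\hat\nu)\,\Re\frac{s}{t(t-s)}\,dt=O(K\ln\Lambda),
\]
where we use $\nu\le t^2/12$ near $t=0$. Now let $|\Im s|<1$, with $s$ at least $1/4$ from
every positive integer, and put $s'=\Re s+i$. Then $u(s')\ge u(s)$ and
$\ln|Q(s')/Q(s)|\le\frac12\sum_nd_n\ln(1+|s-n|^{-2})\le CK$. Consequently,
\begin{equation}\label{eq:Q}
\ln|Q(s)|\ge u(s)-K^2/3-CL
\end{equation}
on $|s|=S$ and on every circle $|s-n|=1/4$ with $n_1<n<S$.

\emph{Step 4: the origin.} Since $Q(0)=1$,
\[
G(0)=\frac1{2\pi i}\Bigg[\oint_{|s|=S}-\sum_{n<S,\ d_n>0}\oint_{|s-n|=1/4}\Bigg]
\frac{G(s)\,ds}{s\,Q(s)} .
\]
By Eqs.~\eqref{eq:circle}--\eqref{eq:Q}, the large circle contributes at most
$e^{K^2/3+CL}$. On each small circle we replace $G$ by its Taylor polynomial of degree
$d_n-1$, which is bounded by one. Equation~\eqref{eq:Q} and $u\ge0$ then give the same
bound. There are fewer than $S$ small circles, so $|G(0)|\le e^{K^2/3+CL}$. With
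Eq.~\eqref{eq:K}, this proves Eq.~\eqref{eq:dual} and Lemma~\ref{lem:mimic}. \qed

\section{Recovering the Leading PN Coefficients}\label{app:B}

\emph{Step 1: continuation out of the band.} The function $F$ of Lemma~\ref{lem:stable}
obeys $|F(x)|\le e^{|x|}/(1-e^{\Re x})$ for $\Re x<0$. Consider the region
$\Re x<-1/\Lambda$, $|x|<\sqrt\Lambda$, with $I$ removed. The subharmonic function
$\ln|F|+\Lambda\omega$ is at most zero on $I$. It is at most $C\sqrt\Lambda$ on the rest of
the boundary, because $\omega\le C/\Lambda$ on the vertical side and
$\omega\le C/\sqrt\Lambda$ on the arc. Throughout the region, therefore,
\begin{equation}\label{eq:two}
\ln|F(x)|\le-\Lambda\omega(x)+C\sqrt\Lambda .
\end{equation}
Since $m_0=0$, $F(-t)$ is also bounded for $t\ge a$. Together with Eq.~\eqref{eq:omega},
this gives $|F(-t)|\le\exp(-\gamma\Lambda/t+C\sqrt\Lambda)$ for all $t\ge a$.

\emph{Step 2: Laplace transform.} For $\Re s\le-1$, termwise integration gives
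\[
\Phi(s)=\int_0^\infty F(-a-t)\,e^{st}dt=-\sum_{n,k}\frac{F'_{nk}}{(s-n)^{k+1}} .
\]
The $F'_{nk}$ are the coefficients shifted by $-a$ as in Eq.~\eqref{eq:shift}. They satisfy
$\sum|F'_{nk}|\le C_0$ for a constant $C_0\ge1$, and $F'_{j0}=e^{-aj}F_{j0}$ for $j\le3$.
The sum continues $\Phi$ meromorphically. Step 1 and the inequality
$\gamma\Lambda/t+(\sigma-1)t\ge\kappa\sqrt{\sigma-1}$ give
\begin{equation}\label{eq:Phi}
\ln|\Phi(-\sigma)|\le-\kappa\sqrt{\sigma-1}+a\sigma+C\sqrt\Lambda\qquad(\sigma\ge1).
\end{equation}

\emph{Step 3: removing the low-order poles.} Let $K$ be the integer nearest to
$(9\kappa/4)^{2/3}$. For $0\le n<K$, put $\zeta_n=\sqrt{K-n}$ and
$B_n(\zeta)=(\zeta-\zeta_n)/(\zeta+\zeta_n)$. Define
\[
g(\zeta)=C_0^{-1}\,\Phi(K-\zeta^2)\prod_{n<K}B_n(\zeta)^{m_n+1}.
\]
Let $\Re\zeta\ge1$ and $s=K-\zeta^2$. For $n<K$ we have $|B_n|\le1$ and
$|B_n/(s-n)|=|\zeta+\zeta_n|^{-2}\le1$. For $n\ge K$ we have
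$|s-n|=|\zeta-i\sqrt{n-K}|\,|\zeta+i\sqrt{n-K}|\ge1$. Hence $g$ is analytic with $|g|\le1$
on $\Re\zeta\ge1$. Put $Y_1=\Lambda^{1/4}$ and $Y_2=\Lambda^{5/12}$.
Equation~\eqref{eq:Phi} with $\sigma=(1+y)^2-K$ gives
\[
\ln|g(1+y)|\le-\kappa_2y\quad(Y_1\le y\le Y_2),\qquad
\kappa_2=\kappa\,(1-C\Lambda^{-1/12}).
\]

\emph{Step 4: moving the bound inward.} The function $V(y)=\ln|g(1+y)|+\kappa_2\Re y$ is
subharmonic in $\Re y>0$. It is at most $0$ on the imaginary axis, at most $\kappa_2Y_1$ on
$[0,Y_2]$, and at most $\kappa_2Y_2$ on $|y|=Y_2$. In a half-disc of radius $Y$, the
harmonic measure of the arc at $y$ is at most $4|y|/(\pi Y)$. In a quarter-disc it is at
most $4|y|^2/(\pi Y^2)$. The two quarter-discs of radius $Y_2$ thus give
$V\le(1+4/\pi)\kappa_2Y_1$ on $|y|=\sqrt{Y_1Y_2}=\Lambda^{1/3}$. The half-disc of this
radius then gives $V(y)\le3\kappa_2|y|\Lambda^{-1/12}$ inside it. For $j\le3$, we take
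$y=\zeta_j-1=O(\Lambda^{1/6})$ and find
\begin{equation}\label{eq:g}
\ln|g(\zeta_j)|\le-(1-o(1))\,\kappa\sqrt K=-\left(\tfrac49-o(1)\right)K^2 .
\end{equation}

\emph{Step 5: the residue.} The pole of $\Phi$ at $s=j$ is simple, so
\[
|g(\zeta_j)|=\frac{e^{-aj}|F_{j0}|}{4C_0\zeta_j^2}\prod_{n<K,\ n\ne j}|B_n(\zeta_j)|^{m_n+1}.
\]
The factors with $n<j$ contribute $O(\ln K)$ to the logarithm. For $n>j$,
\[
-\ln|B_n(\zeta_j)|=\ell\!\left(\frac{n-j}{K-j}\right),\qquad
\ell(t)=\ln\frac{1+\sqrt{1-t}}{1-\sqrt{1-t}} .
\]
The function $\ell$ is decreasing and integrable, and
$\int_0^1t\,\ell(t)\,dt=\frac12\int_0^1t(1-t)^{-1/2}dt=\frac23$. Since $m_n\le n/6+C$,
comparison with the Riemann sums shows that the product is at least
$\exp[-(\frac19+o(1))K^2]$. Equation~\eqref{eq:g} now gives
$\ln|F_{j0}|\le-(\frac13-o(1))K^2$, which is $-(1-o(1))E$ by Eq.~\eqref{eq:K}. All constants
are independent of $F$ and uniform over compact sets of bands. This proves
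Lemma~\ref{lem:stable}. \qed

\end{document}
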